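\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Global solutions for a Boussinesq system]{Global solutions for a strongly dispersive surface waves Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saut, Wang and Xu proved that the Boussinesq system with $a=b=d=0$, $c<0$ is well-posed on times of order $1/\epsilon$. We show that for small $\epsilon$ the lifespan is infinite: for all sufficiently smooth Sobolev data in one dimension, and for smooth localized irrotational data in two dimensions. In one dimension we prove more generally that a smooth solution of any Euler--Korteweg system persists as long as its density stays away from zero and infinity.
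\end{abstract}

\section{Introduction}
The aim of this paper is to obtain global solutions, on $\R$ and $\R^2$, of
\begin{equation}\label{B}
\left\{\begin{aligned}
&\eta_t+\nabla\cdot\bu+\epsilon\nabla\cdot(\eta\bu)=0,\\
&\bu_t+\nabla\eta+\tfrac\epsilon2\nabla|\bu|^2-\epsilon\nabla\Delta\eta=0.
\end{aligned}\right.
\end{equation}
This is the case $a=b=d=0$, $c=-1$ of the $(a,b,c,d)$ systems of \cite{BCS}. It models long waves of small amplitude under strong surface tension, and it conserves
\[
H_\epsilon=\frac12\int\eta^2+\epsilon|\nabla\eta|^2+(1+\epsilon\eta)|\bu|^2 .
\]

The main result of Saut, Wang and Xu \cite[Theorems 4.6 and 4.7]{SWX} is existence on $[0,T/\epsilon]$, with uniform bounds, for data in $H^5\times H^4(\R)$ and for curl free data in $H^7\times H^6(\R^2)$. They also noticed that on $\R$ the condition $H_\epsilon<\epsilon^{-3/2}$ gives a global $H^1\times L^2$ bound, which was too weak for their method to produce global solutions.

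We prove that on $\R$ this condition does imply global well-posedness, already in $H^3\times H^2$. For larger data, cavitation is the only possible breakdown (Theorems \ref{EK1} and \ref{B1}). On $\R^2$ we prove global existence and scattering for localized data, with bounds that are uniform in $\epsilon$ up to exponentially long times (Theorem \ref{B2}). The localization is not assumed in \cite{SWX}, and we have not been able to remove it.

Section 2 reviews earlier work. Sections 3 and 4 treat the two dimensions and are independent of each other. Section 5 lists what remains open.

\medskip
\noindent{\bf Notations.} The norm of $L^p$ is $|\cdot|_p$, and $\jb r=(1+r^2)^{1/2}$, $D=-i\nabla$. For $U=(\eta,\bu)$ we set
\[
\|U\|_{k,\epsilon}=\|\eta\|_{H^k}+\sqrt\epsilon\|\nabla\eta\|_{H^k}+\|\bu\|_{H^k}.
\]
The systems are time reversible, so we only consider $t\ge0$. The notation introduced in Sections 3 and 4 is local to each of them.

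\section{A review of known results}
The functions
\begin{equation}\label{scale}
\rho=1+n=1+\epsilon\eta(\sqrt\epsilon\,t,\sqrt\epsilon\,x),\qquad u=\epsilon\bu(\sqrt\epsilon\,t,\sqrt\epsilon\,x)
\end{equation}
solve, when $\bu$ is curl free, the Euler--Korteweg system
\begin{equation}\label{EK}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot(\rho u)=0,\\
&u_t+u\cdot\nabla u+\nabla g(\rho)=\nabla\big(K(\rho)\Delta\rho+\tfrac12K'(\rho)|\nabla\rho|^2\big)
\end{aligned}\right.
\end{equation}
with $K=1$ and $g(\rho)=\rho$. We will use the local theory of Benzoni-Gavage, Danchin and Descombes.

\begin{theorem}[\cite{BDD}; see also \cite{BDD1}]\label{loc}
Let $K>0$ and $g$ be smooth on $(0,\infty)$. Let $s>3/2$ on $\R$ and $s>2$ on $\R^2$. If $(\rho_0-1,u_0)\in H^{s+1}\times H^s$ and $\inf\rho_0>0$, then \eqref{EK} has a unique maximal solution with $(\rho-1,u)\in C([0,T^*);H^{s+1}\times H^s)$, which depends continuously on the data. If $T^*<\infty$, and if $\rho$ stays in a compact subset of $(0,\infty)$ and is bounded in $W^{1,\infty}$, then $\int_0^{T^*}(|\Delta\rho|_\infty+|\nabla u|_\infty)\,dt=\infty$.
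\end{theorem}

The time scale $1/\epsilon$ was extended to general $K$ and $g$ in \cite{BC}. In two dimensions Strichartz estimates give longer, but finite, times. This was done in \cite{BDS} for $K=1/\rho$. For general $K$, Kurabe, Takada and Yoshizawa \cite{KTY} reach $\delta^{-2+}$ for Sobolev data of size $\delta$. For the companion system $a=-1$, $b=c=d=0$, Tesfahun and Selberg \cite{TS} reach $\epsilon^{-1}$ on $\R$ and $\epsilon^{-3/2+}$ on $\R^2$.

Global solutions of \eqref{EK} for small, localized, irrotational data were constructed by Audiard and Haspot \cite{AH} in dimensions at least three. In the plane, the final state problem for the Gross--Pitaevskii equation was solved in \cite{GNT2}. On the line the system is semilinear in two cases: $K=1/\rho$, through the Madelung transform, and $K=\rho^{-5}$, in mass coordinates \cite{BS}. For $K=1$ we know of no global theory of the Cauchy problem on $\R$ or $\R^2$.

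\section{Global existence in the one-dimensional case}
\begin{theorem}\label{EK1}
Consider \eqref{EK} on $\R$, with $K,g$ and the data as in Theorem \ref{loc} and $s\ge2$. If $T^*<\infty$, then $\rho$ does not stay in a compact subset of $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{B1}
Let $s\ge2$ and let $U_0=(\eta_0,\bu_0)\in H^{s+1}(\R)\times H^s(\R)$ satisfy the non-cavitation condition $\inf(1+\epsilon\eta_0)>0$. Let $U$ be the maximal solution of \eqref{B}.

\smallskip\noindent
{\rm(i)} If $T^*<\infty$, then $\inf_{[0,T^*)\times\R}(1+\epsilon\eta)=0$.

\smallskip\noindent
{\rm(ii)} If $H_\epsilon(U_0)<\epsilon^{-3/2}$, then $T^*=\infty$.

\smallskip\noindent
{\rm(iii)} For every $M$ there are $\epsilon_0,c,C>0$ such that, if $\|U_0\|_{1,\epsilon}\le M$ and $\epsilon\le\epsilon_0$, then $T^*=\infty$ and
\[
\|U(t)\|_{1,\epsilon}\le C\ \text{ for }t\le c\epsilon^{-3/2},\qquad \|U(t)\|_{1,\epsilon}\le C(1+\epsilon t)^4\ \text{ for all }t\ge0 .
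\]
\end{theorem}

\begin{remark}
The complex unknown used below comes from \cite{BDD1,BDD}. The proof combines a modified energy, in the spirit of \cite{HITW}, with the one-dimensional interaction Morawetz identity of \cite{PV,CGT}. Ifrim and Tataru \cite{IT} combined these tools for small solutions of cubic quasilinear Schr\"odinger equations. Here the equation is quadratic and the solution is large. The argument works because all the corrections can be chosen local, and the remaining quartic derivative terms contain the factor $\partial_y|z|^2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{EK1}]
Suppose that $T^*<\infty$ and that $\rho$ stays in a compact set $\mathcal K$. We will bound $(\rho-1,u)$ in $H^3\times H^2$ in terms of $\mathcal K$, $T^*$ and the same norm of the data. This contradicts Theorem \ref{loc}. By continuous dependence, it is enough to prove the bound for $H^\infty$ solutions.

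\medskip
{\bf Step 1. Reduction of the system.} We use the mass coordinate $y$, defined by $dy=\rho\,dx-\rho u\,dt$, and set
\[
\ell=\int_\rho^1\sqrt{rK(r)}\,dr,\quad w=\ell_y,\quad z=u+iw,\quad b=\rho^{5/2}K^{1/2},\quad q=g'(\rho)\sqrt{\rho/K}.
\]
Then $w=-\sqrt{K/\rho}\,\rho_x$ and $K\rho_{xx}+\frac12K'\rho_x^2=\frac12w^2-\sqrt{\rho K}\,w_x$. The $x$-derivative of this quantity is $-(bw_y)_y$. Hence in the variables $(t,y)$
\begin{equation}\label{z}
\ell_t=bu_y,\qquad z_t=i(bz_y)_y+qw .
\end{equation}
From now on all coefficients are functions of $\ell$, and a prime means $d/d\ell$. Thus $F_y=F'w$ and $F_t=F'bu_y$.

Let $\psi_t=i(b\psi_y)_y+S$, $m=|\psi|^2$ and $J=\operatorname{Im}(\bar\psi\psi_y)$. Direct differentiation gives
\begin{align}
m_t&=-2(bJ)_y+2\operatorname{Re}(\bar\psi S),\label{mass}\\
J_t&=\big(\tfrac12(bm_y)_y-2b|\psi_y|^2\big)_y-b_y|\psi_y|^2+\operatorname{Im}(\bar S\psi_y+\bar\psi S_y).\notag
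\end{align}
Hence for a real weight $\theta(t,y)$
\begin{equation}\label{vir}
\frac d{dt}\int\theta J=\int\theta_tJ+\tfrac12b\theta_{yy}m_y+(2b\theta_y-b_y\theta)|\psi_y|^2+\operatorname{Im}\big(\bar S(2\theta\psi_y+\theta_y\psi)\big).
\end{equation}
Until Step 5 we take $\psi=z$, so that $m=u^2+w^2$ and $J=uw_y-wu_y$. The last term of \eqref{vir} then contributes $-\int\theta q'w^3$. The following identities are checked by expanding both sides:
\begin{align}
m|z_y|^2-J^2&=\tfrac14m_y^2,\label{a1}\\
2uwJ&=(mw^2)_y-2w^2m_y,\label{a2}\\
4ww_yJ-2mu_yw_y&=6uw|z_y|^2-(uw_y+3wu_y)m_y,\label{a3}\\
2w^3J-mw^2u_y&=-\big(m(3uw^2+2u^3)\big)_y+(7uw^2+5u^3)m_y.\label{a4}
\end{align}

Since $\frac d{dt}\int(m+\ell^2)=2\int(q-(\ell b)')uw\lesssim\int m$, there is a constant $E$ such that $|z|_2^2+|\ell|_2^2\le E$ on $[0,T^*)$. In Steps 2 to 4 the implicit constants depend only on $\mathcal K$ and on an upper bound for $E$. We put
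\[
\cD=|m_y|_2^2,\qquad B=E+|z_y|_2^2 .
\]
From $|m|_\infty^{3/2}\le\frac32\int m^{1/2}|m_y|$ and $|m|_\infty\le\int|m_y|$ we get
\begin{equation}\label{GN}
|z|_\infty^6\lesssim E\cD,\qquad |z|_\infty^4\lesssim E|z_y|_2^2 .
\end{equation}

{\bf Step 2. An interaction Morawetz estimate.} Let $h=\sqrt b$, $\mu=\int_{-\infty}^ym$ and $\nu=2\int_{-\infty}^yquw$. Then $\mu_t=-2bJ+\nu$ and $\mu+|\nu|\lesssim E$. We define
\[
I=\int\mu\big(hJ-\tfrac12h'um\big),\qquad |I|\lesssim E^{3/2}B^{1/2}.
\]
For $\theta=h\mu$ one has $2b\theta_y-b_y\theta=2h^3m$. So \eqref{vir} and \eqref{a1} give
\begin{multline*}
\frac d{dt}\int h\mu J=\int h^3m_y^2+h'b\mu\big(u_yJ+\tfrac12w_ym_y\big)\\
+h'bwmm_y+\tfrac12h''b\mu w^2m_y+h\nu J-hq'\mu w^3 .
\end{multline*}
By \eqref{z} and \eqref{mass}, for any weight $\phi$,
\[
\frac d{dt}\int\phi um=\int\phi b(m_yw_y+2u_yJ)+\phi_tum+\phi_yb(mw_y+2uJ)+\phi qw(m+2u^2).
\]
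We take $\phi=\frac12h'\mu$ and subtract. The terms $h'b\mu(u_yJ+\frac12w_ym_y)$ cancel, and
\begin{multline*}
\frac{dI}{dt}=\int h^3m_y^2+h'b\big(wmm_y-\tfrac12m^2w_y\big)+\tfrac12h''b\mu\big(w^2m_y-\tfrac12mm_y-2uwJ\big)\\
+\nu\big(hJ-\tfrac12h'um\big)+O(\mu|z|^3).
\end{multline*}
We integrate by parts in $m^2w_y$ and, using \eqref{a2}, in $uwJ$. All the terms but the first are then bounded by
\[
\int|z|^3|m_y|+|z|^6+E\int m|m_y|+|z|^5+|z|^3+|z||z_y| .
\]
By \eqref{GN} this is at most a constant times
\[
E^{5/6}\cD^{5/6}+E^{5/3}\cD^{2/3}+E^{5/2}\cD^{1/2}+E^{3/2}B^{1/2}.
\]
Young's inequality gives $c\cD\le\frac{dI}{dt}+CE^{3/2}B^{1/2}$. With $B_T=\sup_{[0,T]}B$ we conclude that
\begin{equation}\label{mor}
\int_0^T\cD\,dt\lesssim(1+T)E^{3/2}B_T^{1/2}.
\end{equation}

{\bf Step 3. The modified energy.} We write $\mathcal R$ for any quantity such that
\[
|\mathcal R|\lesssim\int\big(|z||z_y|+|z|^3\big)|m_y|+|z|^6 ,
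\]
and $\mathcal P$ for any integral $\int c_1(\ell)u^3w+c_2(\ell)uw^3$ with smooth $c_1,c_2$ determined by $b$ and $q$. First, by \eqref{z},
\begin{equation}\label{e1}
\frac d{dt}\int b|z_y|^2=\int bb'u_y|z_y|^2+2bu_y(qw)_y .
\end{equation}

Next we apply \eqref{vir} with $\theta=f(\ell)u$. The terms with second derivatives are $-f(bw_y)_yJ+\frac12fbu_{yy}m_y$. One integration by parts turns them into
\[
f'bww_yJ+fb\big(w_yJ_y+\tfrac12u_{yy}m_y\big)=f'bww_yJ+\tfrac12fbu\,\partial_y|z_y|^2 .
\]
The term $f'bww_yJ$ and the term $f'buu_yJ$ coming from $\theta_tJ$ add up to $\frac12f'bJm_y$. Therefore
\begin{equation}\label{e2}
\frac d{dt}\int fuJ=\int\Big[\tfrac32fbu_y|z_y|^2+\tfrac32(bf'-b'f)uw|z_y|^2+fqwJ\Big]+\mathcal R+\mathcal P .
\end{equation}

For $k=k(\ell)$, \eqref{mass} and $w_t=(bu_y)_y$ give
\[
\frac d{dt}\int kmw^2=\int kb(4ww_yJ-2mu_yw_y-2wu_ym_y)+k'b(2w^3J-mw^2u_y)+2kquw^3 .
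\]
By \eqref{a3} and \eqref{a4}, this equals $\int6kb\,uw|z_y|^2+\mathcal R+\mathcal P$. We choose
\[
f=-\tfrac23b',\qquad k=\frac{b'f-bf'}{4b}.
\]
All the terms containing $|z_y|^2$ then cancel in the sum of \eqref{e1}, \eqref{e2} and the last identity.

It remains to remove $\int2bu_y(qw)_y+fqwJ$. For any $c(\ell)$ one has $\int cwJ=-\frac32\int cw^2u_y+\mathcal P$. Moreover, for functions $\tau(\ell)$ and $G(\ell)$,
\begin{gather*}
\frac d{dt}\int qw^2=-\int(2qbu_yw_y+q'bw^2u_y),\qquad \frac d{dt}\int G=-\int(bG')'uw,\\
\frac d{dt}\int\tau m=\int(-2\tau'bw^2u_y+2\tau quw)+\mathcal P .
\end{gather*}
Adding $\int qw^2$ leaves $\int(bq)'w^2u_y$. We therefore take $2b\tau'=(bq)'$ and $(bG')'=2\tau q$, with $\tau(0)=G(0)=G'(0)=0$. We have proved that
\begin{equation}\label{modE}
\mathcal E=\int b|z_y|^2+fuJ+kmw^2+qw^2+\tau m+G\quad\text{satisfies}\quad\frac{d\mathcal E}{dt}=\mathcal R+\mathcal P .
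\end{equation}

{\bf Step 4. The $H^1$ estimate for $z$.} By \eqref{GN},
\begin{gather*}
\Big|\mathcal E-\int b|z_y|^2\Big|\lesssim E^{3/4}B^{3/4}+E^{3/2}B^{1/2}+E,\\
|\mathcal R|\lesssim E^{1/6}\cD^{2/3}B^{1/2},\qquad|\mathcal P|\lesssim E^{3/2}B^{1/2}.
\end{gather*}
H\"older's inequality and \eqref{mor} give $\int_0^T\cD^{2/3}dt\lesssim(1+T)EB_T^{1/3}$. Hence
\[
B_T\lesssim B(0)+(1+T)E^{7/6}B_T^{5/6}.
\]
The exponent of $B_T$ is smaller than one, so
\begin{equation}\label{H1}
B_T\lesssim B(0)+E^7(1+T)^6 .
\end{equation}

{\bf Step 5. The $H^2$ estimate for $z$.} Constants may now depend on the $H^1$ bound just obtained. Let $\zeta=bz_y=\alpha+i\beta$ and $\kappa=b'/b$. Then
\[
\zeta_t=ib\zeta_{yy}+\kappa\alpha\zeta+q\beta+bq'w^2=i(b\zeta_y)_y+S,\qquad|S|_2\lesssim1+|\zeta_y|_2 .
\]
Let $\tilde m=|\zeta|^2$ and $\tilde J=\operatorname{Im}(\bar\zeta\zeta_y)$. We write $\simeq$ for equality up to $O(1+|\zeta_y|_2^2)$. Since $|\zeta|_4^4\lesssim|\zeta_y|_2$, the integrals of $|\zeta|^4$, $|\zeta|^2|\zeta_y|$ and $|S|(|\zeta|^2+|\zeta_y|)$ are of this size. The first form of the equation gives
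\[
\frac d{dt}\int|\zeta_y|^2\simeq\int\kappa\big(2\alpha|\zeta_y|^2+\alpha_y\tilde m_y\big).
\]
For $\theta=\kappa u$ we have
\[
\theta_t=-\kappa\beta_y+O(1+|\zeta|),\quad b\theta_{yy}=\kappa\alpha_y+O(1+|\zeta|),\quad 2b\theta_y-b_y\theta=2\kappa\alpha+O(1).
\]
We use \eqref{mass} and \eqref{vir} with $\psi=\zeta$, together with $\beta_y\tilde J=\alpha|\zeta_y|^2-\frac12\alpha_y\tilde m_y$:
\begin{align*}
\frac d{dt}\int\kappa u\tilde J&\simeq\int\kappa\big(2\alpha|\zeta_y|^2+\tfrac12\alpha_y\tilde m_y-\beta_y\tilde J\big)=\int\kappa\big(\alpha|\zeta_y|^2+\alpha_y\tilde m_y\big),\\
\frac d{dt}\int\frac\kappa b\beta\tilde m&\simeq\int\kappa\big(2\beta_y\tilde J-\alpha_y\tilde m_y\big)=\int\kappa\big(2\alpha|\zeta_y|^2-2\alpha_y\tilde m_y\big).
\end{align*}
Thus $\mathcal E_2=\int|\zeta_y|^2-\frac32\kappa u\tilde J-\frac{\kappa}{4b}\beta\tilde m$ satisfies $\frac{d}{dt}\mathcal E_2\simeq0$. Also $\mathcal E_2=|\zeta_y|_2^2+O(1+|\zeta_y|_2)$. By Gronwall's lemma $z$ is bounded in $H^2$, so $(\rho-1,u)$ is bounded in $H^3\times H^2$.
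\end{proof}

\begin{proof}[Proof of Theorem \ref{B1}]
In the variables \eqref{scale},
\[
|n|_\infty^2\le\int|nn_x|\,dx\le\frac12\int(\rho u^2+n^2+n_x^2)\,dx=\epsilon^{3/2}H_\epsilon .
\]
So $\rho$ is always bounded above, and it is bounded away from zero if $\epsilon^{3/2}H_\epsilon<1$. Theorem \ref{EK1} gives (i) and (ii).

For (iii), constants depend on $M$. We may take $E=C\epsilon^{3/2}$ for all times. Here $q=\sqrt\rho$, and
\[
A:=|z_y|_2^2+|w|_2^2\sim\epsilon^{5/2}\|U_x\|_{0,\epsilon}^2,\qquad Y:=|z|_\infty+|\ell|_\infty\lesssim(EA)^{1/4}.
\]
Let $c_1$ be the coefficient of $u^3w$ in \eqref{modE}, and let $\tilde{\mathcal E}=\mathcal E-\frac14c_1(0)\int u^4$. Since $\frac d{dt}\int u^4=\int4qu^3w+12bu^2u_yw_y$ and $q(0)=1$,
\begin{align*}
\Big|\frac{d\tilde{\mathcal E}}{dt}\Big|&\lesssim\int m|z_y|^2+|z|^4|z_y|+|z|^6+|\ell u^3w|+|uw^3|\\
&\lesssim Y^2A+Y^3(EA)^{1/2}+Y^4E .
\end{align*}
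As $\tau=O(\ell)$ and $G=O(\ell^3)$, we also have
\[
\tilde{\mathcal E}=\int(b|z_y|^2+qw^2)+O\big(Y(EA)^{1/2}+YE\big).
\]
By Young's inequality, $cA-CE^{5/3}\le\tilde{\mathcal E}\le C(A+E^{5/3})$, and $E^{5/3}\sim\epsilon^{5/2}$. As long as $A=O(\epsilon^{5/2})$, the derivative of $\tilde{\mathcal E}$ is $O(\epsilon^{9/2})$. By continuity, $A\lesssim\epsilon^{5/2}$ up to the rescaled time $c\epsilon^{-2}$, that is, for $t\le c\epsilon^{-3/2}$ in \eqref{B}. For larger $t$, \eqref{H1} gives $\epsilon^{-5/2}A\lesssim\epsilon^{-1}(1+\epsilon t)^6\lesssim(\epsilon t)^8$.
\end{proof}

\section{Global existence in the two-dimensional case}
\begin{theorem}\label{B2}
There are an integer $N$ and $c>0$ such that for every $M$ there is $\epsilon_0>0$ with the following property. Let $U_0=(\eta_0,\bu_0)$ be in the Schwartz class on $\R^2$, with $\operatorname{curl}\bu_0=0$ and $\|\jb x^NU_0\|_{H^{N+1}}\le M$. If $\epsilon\le\epsilon_0$, then the solution of \eqref{B} is global. For every even $k\geq0$ there is $C=C(k,M)$ such that
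\begin{equation}\label{unif}
\|U(t)\|_{k,\epsilon}\le C(1+t)^{C\epsilon^c}\|U_0\|_{k,\epsilon},\qquad t\ge0 .
\end{equation}
Moreover $\|U(t)-U_{\rm lin}(t)\|_{0,\epsilon}\to0$ as $t\to\infty$, for a solution $U_{\rm lin}$ of the linearized system.
\end{theorem}

\begin{remark}
The bound \eqref{unif} is uniform in $\epsilon$ for $t\le\exp(\epsilon^{-c})$. The proof belongs to the space-time resonance method \cite{GMS,AH}. Integration by parts along rotations was used in \cite{DIP}. Correcting a vector field so that it almost solves the linearized equation is an idea from \cite{HIT}. The specific ingredient here is the identity \eqref{heron}, which handles the degenerate resonances at low frequency without any loss.
\end{remark}

\subsection{Reduction of the system}
We use the variables \eqref{scale} and write $u=\nabla\phi$. The solution stays in the Schwartz class as long as it exists. To see this, let $\varpi=(\jb x/\jb{x/R})^a$ with $a\geq 2$, and make the constant coefficient $H^1\times L^2$ estimate for $\varpi(n,u)$. The quadratic terms contain two factors with weight $\varpi^{1/2}$, and the commutators have weight $\varpi^{1-1/a}$. Interpolation with the unweighted $H^\infty$ bounds therefore gives a linear Gronwall inequality, uniformly in $R$.

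Let $\omega(r)=r\jb r$, and write $\omega$ for $\omega(|D|)$. Then $V=\jb Dn+i|D|\phi$ solves
\[
(\partial_t+i\omega)V=Q(V,V)=-\jb D\nabla\cdot(nu)-\tfrac i2|D||u|^2 ,
\]
where $Q$ is symmetric and $\R$-bilinear. We introduce
\begin{gather*}
LW=(\partial_t+i\omega)W-2Q(V,W),\qquad f=e^{it\omega}V,\qquad\Omega=x_1\partial_2-x_2\partial_1,\\
\Gamma=-(x\cdot\nabla+2)+it|D|\omega'(|D|),\qquad G=\Gamma V .
\end{gather*}
Thus $\widehat G=e^{-it\omega}\,\xi\cdot\nabla\widehat f$. For dyadic $\lambda$, $h_\lambda=P_\lambda h$ is the smooth radial Littlewood--Paley piece supported in $\lambda/2\le|\xi|\le2\lambda$, and $\lambda_-=\min(\lambda,1)$.

By stationary phase there is an absolute integer $m_0\ge0$ such that the Bessel functions satisfy, for $s\ge1/4$,
\begin{equation}\label{bessel}
J_k(s)=s^{-1/2}\sum_\pm e^{\pm is}b_{k,\pm}(s),\qquad|b_{k,\pm}|+s|b_{k,\pm}'|\lesssim\jb k^{m_0}.
\end{equation}
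We fix $k_0=6(m_0+1)$, $\theta=1/(8k_0)$, $\sigma=1-\theta$ and $N=160k_0$. We set
\begin{gather*}
\|h\|_X=|h|_2+\sup_{\lambda\le1}\lambda^{-\sigma}|h_\lambda|_2,\qquad\|h\|_{Y_p}=\sum_\lambda\jb\lambda^6|h_\lambda|_p,\\
\fa(t)=\sum_\lambda\lambda_-^{3\theta}\jb\lambda^{7k_0}|V_\lambda|_\infty,\qquad\cM(t)=\sum_{k\le k_0}\|\Omega^kV\|_X .
\end{gather*}
The Gagliardo--Nirenberg inequality on circles gives
\[
|\Omega^jV_\lambda|_{2k/j}\lesssim|V_\lambda|_\infty^{1-j/k}|\Omega^kV_\lambda|_2^{j/k},\qquad 0<j<k\le k_0 .
\]
Together with $|V_\lambda|_4^2\le|V_\lambda|_\infty|V_\lambda|_2$, this yields
\begin{equation}\label{ang}
\|\Omega^jV\|_{Y_{2k/j}}\lesssim\fa^{1-j/k}\cM^{j/k},\qquad|V_\lambda|_4+|\Omega V_\lambda|_4\lesssim\lambda_-^{1/4}\jb\lambda^{-7}(\fa\cM)^{1/2}.
\end{equation}

\subsection{Energy and dispersive estimates}
The weights in part (i) of the next lemma are those of \cite{BDD}. We give the proof because we need a homogeneous estimate.

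\begin{lemma}\label{en}
Assume that $\|n\|_{W^{1,\infty}}\le1/2$ on $[0,t]$. Then

\smallskip\noindent
{\rm(i)} $|\Delta^kV(t)|_2\le C_k|\Delta^kV(0)|_2\exp(C_k\int_0^t\fa)$ for every integer $k\ge0$;

\smallskip\noindent
{\rm(ii)} $\|W(t)\|_X\lesssim\|W(0)\|_X+\int_0^t(\fa\|W\|_X+\|LW\|_X)$ for every smooth $W$.
\end{lemma}

\begin{proof}
(i) The case $k=0$ follows from the conservation of the Hamiltonian. For $k\ge1$ let $\nu=\Delta^kn$, $p=\nabla\nu$, $v=\Delta^ku$ and $D_t=\partial_t+u\cdot\nabla$. Since $u$ is a gradient, the Leibniz rule and the tame product estimate give
\begin{gather*}
D_t\nu+\rho\nabla\cdot v=R_1,\qquad D_tv+p-\Delta p=R_2,\\
D_tp+\rho\Delta v+\nabla n\,\nabla\cdot v+(2k+1)(\nabla n\cdot\nabla)v=R_3,
\end{gather*}
with $|R_j|_2\lesssim\fa|(\nu,p,v)|_2$. We differentiate $\frac12\int\rho^{k+1}|v|^2+\rho^k(\nu^2+|p|^2)$. Up to $O(\fa|(\nu,p,v)|_2^2)$, the terms with $\Delta p$ and $\Delta v$ give $(2k+2)\int\rho^kp\cdot(\nabla n\cdot\nabla)v$. With $h=\rho^k\nabla n$, what is left is
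\[
\int p_ih_j\partial_jv_i-p_jh_j\partial_iv_i .
\]
After integration by parts the derivatives of $p$ cancel, because $\partial_jp_i=\partial_ip_j$. Only terms with $\nabla h=O(\fa)$ remain, and Gronwall's lemma applies.

(ii) Let $\nu=\jb D^{-1}\operatorname{Re}W$ and $v=\nabla|D|^{-1}\operatorname{Im}W$. Then
\[
\nu_t+\nabla\cdot(\rho v+\nu u)=F_1,\qquad D_tv+v\cdot\nabla u+\nabla(1-\Delta)\nu=F_2,
\]
with $\|F_1\|_{H^1}+|F_2|_2\lesssim|LW|_2$. In the derivative of $\int\rho|v|^2+\nu^2+|\nabla\nu|^2$, the two terms $\pm2\rho v\cdot\nabla(1-\Delta)\nu$ cancel. The others are $O(\|\nabla u\|_{W^{1,\infty}}|W|_2^2+|LW|_2|W|_2)$. This proves (ii) with $L^2$ in place of $X$.

We apply this $L^2$ estimate to $W_\lambda$, $\lambda\le1$. We have to bound the sum over $\mu$ of $P_\lambda Q(V_\mu,W)-Q(V_\mu,W_\lambda)$. For $\mu\ll\lambda$, the usual commutator estimate gives $\mu|V_\mu|_\infty\lambda^\sigma\|W\|_X$. For $\mu\gtrsim\lambda$ we estimate the two terms separately and get
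\[
\big(\lambda\mu_-^\sigma+\mu\jb\mu\lambda^\sigma\big)|V_\mu|_\infty\|W\|_X .
\]
The sum is $O(\lambda^\sigma\fa\|W\|_X)$, which proves (ii).
\end{proof}

We recall from \cite{GNT1} that, uniformly in $\lambda$ and for $2\le p\le\infty$,
\begin{equation}\label{disp}
|e^{-it\omega}h_\lambda|_p\lesssim|t|^{2/p-1}|h_\lambda|_{p'},\qquad\|e^{-it\omega}h_\lambda\|_{L^4(\R\times\R^2)}\lesssim|h_\lambda|_2 .
\end{equation}
If $\widehat h$ is supported in $\lambda/2\le r\le2\lambda$, we expand it in polar coordinates as $\widehat h=\sum c_{jk}e^{i(jr/\lambda+k\varphi)}$ for $0<r<2\pi\lambda$. We then set
\begin{gather*}
\|h\|_Z=|\jb{\lambda x}^{5/6}h|_2+\lambda\sum_{j,k}\jb k^{m_0}|c_{jk}|,\\
\|h\|_*=|h|_2+|x\cdot\nabla h|_2+|\Omega^{k_0}h|_2 .
\end{gather*}

\begin{lemma}\label{lin}
For such $h$, for $t\ge1$ and $v=e^{-it\omega}h$,
\begin{gather}
\|h\|_Z\lesssim|h|_2^{1/6}\|h\|_*^{5/6},\qquad|v|_p\lesssim(\lambda t)^{2/p-1}\|h\|_Z\quad(p=4,6),\label{Zp}\\
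|v|_\infty\lesssim(\lambda t)^{-1}\big(\jb\lambda^{1/2}\|h\|_Z+|\Gamma v|_\infty\big).\label{KS}
\end{gather}
\end{lemma}

\begin{proof}
We have $|\lambda xh|_2\lesssim\|h\|_*$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\sum\jb k^{m_0}|c_{jk}|\lesssim\|\jb j^{2/3}\jb k^{m_0+1}c\|_{\ell^2}\le\|c\|_{\ell^2}^{1/6}\|\jb jc\|_{\ell^2}^{2/3}\|\jb k^{k_0}c\|_{\ell^2}^{1/6}.
\]
This gives the first bound in \eqref{Zp}. The second follows from \eqref{disp} and $|h|_{p'}\lesssim\lambda^{2/p-1}|\jb{\lambda x}^{5/6}h|_2$.

Let $c_0>0$ be a small absolute constant. If $\lambda t\le1/c_0$, then \eqref{KS} follows from Bernstein's inequality, so assume $\lambda t\geq1/c_0$. The mode $(j,k)$ contributes to $v(x)$ a multiple of
\[
c_{jk}\int e^{i(jr/\lambda-t\omega(r))}J_k(r|x|)\tilde\chi(r/\lambda)\,r\,dr,
\]
where $\tilde\chi$ is a cutoff. For $|x|\ge c_0t$ we use \eqref{bessel} and van der Corput's lemma, with $\omega''\sim\lambda/\jb\lambda$. The integral is $O(\jb k^{m_0}\jb\lambda^{1/2}t^{-1})$, uniformly in $j$. Hence $|v(x)|\lesssim(\lambda t)^{-1}\jb\lambda^{1/2}\|h\|_Z$ in this region.

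For $|x|\le c_0t$ we apply the multiplier $\tilde\chi(r/\lambda)/(r\omega'(r))$ to the identity $it|D|\omega'v=\Gamma v+(x\cdot\nabla+2)v$. Its kernel $k$ satisfies $|k|_1+\lambda|xk|_1\lesssim\lambda^{-1}$, so
\[
t|v(x)|\le C\lambda^{-1}|\Gamma v|_\infty+C(|x|+\lambda^{-1})|v|_\infty .
\]
For $c_0$ small the last term is at most $\frac t2|v|_\infty$, and \eqref{KS} follows.
\end{proof}

\subsection{The bilinear terms}
Let $h^+=h$ and $h^-=\bar h$. For signs $\iota_1,\iota_2$ and $\xi_0=\xi_1+\xi_2$, $r_j=|\xi_j|$, we define
\[
\widehat{\cT_m(a,b)}(\xi_0)=\int m(\xi_1,\xi_2)\widehat{a^{\iota_1}}(\xi_1)\widehat{b^{\iota_2}}(\xi_2)\,d\xi_2 .
\]
The form $Q$ is a sum over signs of operators $\cT_q$. Each $q$ is a linear combination of
\[
\frac{\jb{r_0}\,\xi_0\cdot\xi_2}{\jb{r_1}r_2},\qquad\frac{\jb{r_0}\,\xi_0\cdot\xi_1}{\jb{r_2}r_1},\qquad\frac{r_0\,\xi_1\cdot\xi_2}{r_1r_2}.
\]

We cut all symbols into dyadic pieces $r_j\sim\lambda_j$. Exchanging the arguments if necessary, we assume $\lambda_1\le\lambda_2=:\lambda$, so that $\lambda_0\lesssim\lambda$. Let $\mu=\min(\lambda_0,\lambda_1)$, and let $\xi'$ be the corresponding vector among $\xi_0,\xi_1$. We write $m\in S(M)$ if, on the piece and in the coordinates $(\xi',\xi_2)$,
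\[
|\partial_{\xi'}^\alpha\partial_{\xi_2}^\beta m|\lesssim_{\alpha,\beta}M\mu^{-|\alpha|}\lambda^{-|\beta|}.
\]
The kernel of the piece then has $L^1$ norm $O(M)$, so H\"older's inequality holds for it with constant $O(M)$. Both $q$ and $\tilde q=(\xi_1\cdot\nabla_1+\xi_2\cdot\nabla_2+2)q$ belong to $S(\lambda_0\jb\lambda)$.

We call an operator \emph{admissible} if it is a sum of such ordered pieces with symbols in $S(\lambda_0\jb\lambda^2)$. Summing over the pieces, we get for admissible $\cT,\cT'$ and $\frac1p+\frac1{\tilde p}=\frac12$
\begin{equation}\label{bil}
\begin{gathered}
\|\cT(a,b)\|_X\lesssim\|a\|_{Y_p}\|b\|_{Y_{\tilde p}},\qquad\|\cT(a,V)\|_X\lesssim\fa\|a\|_X,\\
|P_{\lambda_0}\cT(V,V)|_3\lesssim\lambda_0\|V\|_{Y_6}^2,\\
\|\cT(V,\cT'(V,V))\|_X+\|\cT(\cT'(V,V),V)\|_X\lesssim\|V\|_{Y_6}^3 .
\end{gathered}
\end{equation}
The second bound uses the ordering, through $\sum_{\lambda_0\lesssim\lambda}\sum_{\lambda_1\le\lambda}\lambda_0(\lambda_0)_-^{-\sigma}(\lambda_1)_-^\sigma\lesssim\lambda_-\jb\lambda^2$.

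We need the two phases
\begin{align*}
\Phi&=\omega(r_0)-\iota_1\omega(r_1)-\iota_2\omega(r_2),\\
\Psi&=r_0\omega'(r_0)-\iota_1r_1\omega'(r_1)-\iota_2r_2\omega'(r_2),
\end{align*}
and the derivative $\Omega'=\xi_2^\perp\cdot\nabla_{\xi_2}$, taken at fixed $\xi_0$.

\begin{lemma}\label{res}
On each dyadic piece
\[
\Psi=A\Phi+B\,\Omega'\Phi,\qquad1=A'\Phi+B'\,\Omega'\Phi,
\]
with $A\in S(1)$, $B\in S(\jb\lambda\lambda_1/\lambda)$ and $A',B'\in S((\jb\lambda/\mu)^C)$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\mathcal H(a_0,a_1,a_2)=2\sum_{i<j}a_ia_j-\sum a_j^2$. Put $a_j=r_j^2$, $e_1=a_0+a_1+a_2$, $e_3=a_0a_1a_2$ and $\Sigma=\xi_2^\perp\cdot\xi_1$. Heron's formula reads $\mathcal H(a)=4\Sigma^2$. Since $\omega(r_j)^2=a_j+a_j^2$, the same factorization gives $\mathcal H\big((a_j+a_j^2)_j\big)=\Phi\Pi$. Here $\Pi$ is, up to sign, the product of the phases for the three other choices of $(\iota_1,\iota_2)$. Expanding, one finds
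\[
\mathcal H\big((a_j+a_j^2)_j\big)=(1+e_1)^2\mathcal H(a)-4e_3(3+2e_1),
\]
that is,
\begin{equation}\label{heron}
4e_3(3+2e_1)=4(1+e_1)^2\Sigma^2-\Phi\Pi .
\end{equation}
As $\Omega'\Phi=\iota_1\omega'(r_1)\Sigma/r_1$, the second decomposition holds with
\[
A'=-\frac{\Pi}{4e_3(3+2e_1)},\qquad B'=\frac{\iota_1r_1(1+e_1)^2\Sigma}{\omega'(r_1)e_3(3+2e_1)} .
\]

We turn to the first decomposition. Suppose that $\mu\ll\lambda$ and that the two large frequencies enter $\Phi$ with the same sign. Then $|\Phi|\sim\lambda\jb\lambda$, and we take $A=\Psi/\Phi$, $B=0$.

In all other cases let $\Theta=\Psi-\Phi$. This is the combination of the $r_j^3/\jb{r_j}$ with the signs of $\Phi$. Either $\mu\sim\lambda$, or the two large frequencies have opposite signs in $\Theta$ and in one factor of $\Pi$. Taylor's formula therefore gives
\[
\Theta\in S(\mu\lambda^2\jb\lambda^{-1}),\qquad\Pi\in S(\mu\lambda^2\jb\lambda^3).
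\]
Moreover $\Sigma\in S(\mu\lambda)$, $e_3^{-1}\in S(\mu^{-2}\lambda^{-4})$ and $(3+2e_1)^{-1}\in S(\jb\lambda^{-2})$. So $A=1+\Theta A'$ and $B=\Theta B'$ satisfy the stated bounds.
\end{proof}

We will use two integrations by parts. The first is in time. With $Q=Q(V,V)$,
\begin{equation}\label{ibt}
(\partial_t+i\omega)\cT_m(V,V)=i\cT_{m\Phi}(V,V)+\cT_m(Q,V)+\cT_m(V,Q).
\end{equation}
The second is angular. If $m\in S(M)$, then
\begin{equation}\label{iba}
t\,\cT_{m\Omega'\Phi}(V,V)=\cT_{m_1}(V,V)+\cT_{m_2}(\Omega V,V)+\cT_{m_3}(G,V)+\cT_{m_4}(V,\Omega V)
\end{equation}
with $m_j\in S(M\lambda/\lambda_1)$. To see this, express $V$ through $f$, use $it(\Omega'\Phi)e^{it\Phi}=\Omega'e^{it\Phi}$, and integrate by parts in $\xi_2$. On the symbol, $\Omega'$ costs at most $\lambda/\lambda_1$. On the factor at $\xi_2$ it is the rotation field. On the factor at $\xi_1$ it acts as
\[
-r_1^{-2}\big((\xi_2^\perp\cdot\xi_1)\,\xi_1\cdot\nabla+(\xi_2\cdot\xi_1)\,\xi_1^\perp\cdot\nabla\big).
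\]
It is important that $G$ appears only in the low frequency argument, where the second bound of \eqref{bil} applies.

\subsection{Proof of Theorem \ref{B2}}
{\bf Step 1. Initial data and bootstrap assumptions.} We have $V(0,x)=\epsilon\tilde V(\sqrt\epsilon x)$ for a function $\tilde V$ bounded in $H^N$. The Fourier transforms of $x\cdot\nabla\tilde V$ and of $\Omega^k\tilde V$, $k\le k_0$, are bounded in $L^2\cap L^\infty$ in terms of $M$. By scaling,
\[
\|V(0)\|_{H^N}+\cM(0)+\|G(0)\|_X\le\delta:=C(M)\epsilon^{\theta/2}.
\]
Let $\delta_1=\delta^{2/3}$. We assume that on some interval $[0,T_0]$
\begin{equation}\label{boot}
\int_0^t\fa\le\delta_1\log(2+t),\qquad\jb t^{1/2}\|V\|_{Y_4}+\jb t^{2/3}\|V\|_{Y_6}\le\delta_1 .
\end{equation}
By Bernstein's inequality $\|n\|_{W^{1,\infty}}\lesssim\delta_1$, so Lemma \ref{en} applies. We will prove \eqref{boot} with $C\delta$ in place of $\delta_1$, where $C$ is absolute. All times below lie in $[0,T_0]$. We let $\gamma>0$ be a small absolute constant, fixed in Step 3, and take $\delta$ small with respect to $\gamma$.

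\medskip
{\bf Step 2. Estimates for the vector fields.} We have $LV=-Q(V,V)$. By rotation invariance,
\[
L\Omega^kV=\sum_{0<j<k}\binom kjQ(\Omega^jV,\Omega^{k-j}V),\qquad k\geq1 .
\]
By \eqref{ang} and \eqref{bil} these terms are $O(\fa\cM)$ in $X$. Lemma \ref{en} and Gronwall's lemma give
\begin{equation}\label{top1}
\|V(t)\|_{H^N}+\cM(t)\lesssim\delta\jb t^{C\delta_1}.
\end{equation}

Next, $\partial_t\widehat f$ is a sum of integrals $\int e^{it\Phi}q\,\widehat{f^{\iota_1}}\widehat{f^{\iota_2}}\,d\xi_2$. Applying $\xi_0\cdot\nabla_{\xi_0}$ to such an integral amounts to applying $\xi_1\cdot\nabla_1+\xi_2\cdot\nabla_2+2$ to the integrand. Hence, omitting the sums over signs and pieces,
\[
LG=\cT_{\tilde q}(V,V)+it\,\cT_{\Psi q}(V,V).
\]
Let $\mathcal A=\cT_{Aq}(V,V)$ and $G_1=G-t\mathcal A$. By Lemma \ref{res} and \eqref{ibt},
\begin{multline*}
LG_1=\cT_{\tilde q}(V,V)-\mathcal A+it\,\cT_{Bq\Omega'\Phi}(V,V)\\
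+t\big(2Q(V,\mathcal A)-\cT_{Aq}(Q,V)-\cT_{Aq}(V,Q)\big).
\end{multline*}
Since $Bq\in S(\lambda_0\jb\lambda^2\lambda_1/\lambda)$, the operators produced by \eqref{iba} are admissible. So \eqref{ang}, \eqref{bil} and \eqref{boot} give
\[
\|t\mathcal A\|_X\lesssim\delta_1^2\le\delta,\qquad\|LG_1\|_X\lesssim\fa\,(\cM+\|G_1\|_X+\delta)+\delta\jb t^{-1}.
\]
By Lemma \ref{en}(ii), \eqref{top1} and Gronwall's lemma,
\begin{equation}\label{top}
\|V\|_{H^N}+\cM+\|G\|_X+\|G_1\|_X+\int_0^t\|LG_1\|_X\lesssim\delta\jb t^\gamma .
\end{equation}
For $t\le1$ this already gives $\fa+\|V\|_{Y_4}+\|V\|_{Y_6}\lesssim\delta$.

\medskip
{\bf Step 3. Convergence of the profile.} We claim that there is an absolute $c_1>0$ such that
\begin{equation}\label{inc}
|f(t)-f(T)|_2\lesssim\delta T^{-c_1},\qquad1\le T\le t\le2T .
\end{equation}
We integrate $\partial_tf=e^{it\omega}\cT_q(V,V)$ piece by piece. Let $\kappa>0$ be small. By \eqref{ang}, the pieces with $\mu<T^{-\kappa}$ or $\lambda>T^\kappa$ contribute
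\[
T^{-\kappa/4}\int_T^t\fa\cM\lesssim\delta T^{2\gamma-\kappa/4}.
\]
There are $O(\log^3(2T))$ other pieces. On them we write $q=A'q\Phi+B'q\,\Omega'\Phi$, where $A'q$ and $B'q$ belong to $S(T^{C\kappa})$ with $C$ absolute. By \eqref{ibt} and \eqref{iba}, each of them contributes at most
\[
T^{C\kappa}\Big(\sup_{[T,t]}\|V\|_{Y_4}^2+\int_T^t\|V\|_{Y_6}^3+\frac1T\int_T^t\fa\,(\cM+\|G\|_X)\Big)\lesssim\delta T^{C\kappa+2\gamma-1}.
\]
We fix $\kappa$ so that $C\kappa\le1/4$ and $\kappa\le 1/4$. Then \eqref{inc} holds with $c_1=\kappa/5$ if $\gamma\le\kappa/40$.

Let $F=f(t)-f(T)$. By \eqref{top} and \eqref{inc},
\[
\|F_\lambda\|_*\lesssim\delta T^\gamma\lambda_-^\sigma,\qquad|F_\lambda|_2\lesssim\delta\,(T^{-c_1})^\theta\big(T^\gamma\lambda_-^\sigma\jb\lambda^{-N}\big)^{1-\theta}.
\]
So \eqref{Zp} gives $\|F_\lambda\|_Z\lesssim\delta T^{\gamma-c_1\theta/6}\lambda_-^{1-2\theta}\jb\lambda^{-N/12}$. We now fix $\gamma=c_1\theta/12$. We sum over dyadic $T$, and bound $f(1)$ by \eqref{top}. For $t\ge1$ this gives
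\begin{equation}\label{Z}
\|f_\lambda(t)\|_Z\lesssim\delta\lambda_-^{1-2\theta}\jb\lambda^{-N/12}.
\end{equation}
By \eqref{Zp}, the second part of \eqref{boot} holds with $C\delta$ in place of $\delta_1$.

\medskip
{\bf Step 4. Estimate for $\int\fa$.} It suffices to prove that $\int_T^{2T}\fa\lesssim\delta$ for $T\ge1$. Let $\Lambda=T^{1/(72k_0)}$. By Bernstein's inequality and \eqref{top}, the frequencies $\lambda>\Lambda$ contribute $O(\delta/T)$ to $\fa$. For $\lambda\le\Lambda$ we apply \eqref{KS} to $V_\lambda$. By \eqref{Z}, the terms with $\|f_\lambda\|_Z$ also contribute $O(\delta/T)$. It remains to show that
\begin{equation}\label{last}
\int_T^{2T}|\Gamma V_\lambda|_\infty\frac{dt}t\lesssim\delta T^{-1/8}\lambda_-^{1-2\theta}\jb\lambda^3 ,
\end{equation}
since the sum over $\lambda\le\Lambda$ is then $O(\delta T^{-1/8}\Lambda^{7k_0+2})=O(\delta)$.

We have $\Gamma V_\lambda=P_\lambda'V+t\mathcal A_\lambda+P_\lambda G_1$, where the symbol of $P'_\lambda$ is $\xi\cdot\nabla$ applied to that of $P_\lambda$. By Bernstein's inequality, \eqref{Zp}, \eqref{Z} and \eqref{bil},
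\[
|P_\lambda'V|_\infty\lesssim\delta t^{-1/2}\lambda_-^{1-2\theta},\qquad|t\mathcal A_\lambda|_\infty\lesssim\delta t^{-1/3}\lambda^{5/3}.
\]
For $G_1$ we use $(\partial_t+i\omega)G_1=LG_1+2Q(V,G_1)$ and
\[
|P_\lambda Q(V,G_1)|_2\lesssim\lambda\jb\lambda|G_1|_2\sum_\mu|V_\mu|_\infty,\qquad\sum_\mu|V_\mu|_\infty\lesssim T^{3\theta}\fa+T^{-1}|V|_2 .
\]
Since $3\theta+2\gamma\le1/8$, the Strichartz estimate \eqref{disp} and \eqref{top} give
\[
\|P_\lambda G_1\|_{L^4([T,2T]\times\R^2)}\lesssim\delta T^{1/8}\lambda_-^\sigma\jb\lambda^2 .
\]
By H\"older's and Bernstein's inequalities, the contribution of $G_1$ to \eqref{last} is at most $CT^{-1/4}\lambda^{1/2}$ times this norm. This proves \eqref{last}.

\medskip
{\bf Step 5. Conclusion.} For small $\epsilon$ we have $C\delta<\delta_1/2$. By continuity, \eqref{boot} holds with $C\delta$ on the whole interval of existence. Since $|\Delta\rho|_\infty+|\nabla u|_\infty\lesssim\fa$, Theorem \ref{loc} shows that the solution is global. By \eqref{inc}, $f(t)$ converges in $L^2$, which is the scattering statement. Finally, the estimates of Lemma \ref{en}(i) are homogeneous, so they are preserved by the scaling \eqref{scale}. Their growth factor is
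\[
(2+t/\sqrt\epsilon)^{C_k\delta}\le C(k,M)(1+t)^{C_k\delta}.
\]
This gives \eqref{unif} with $c=\theta/2$.\qed

\section{Concluding remarks}
1. We have not proved global existence on $\R^2$ for data which are only in a Sobolev space. Some extra hypothesis is needed for scattering, because of the small traveling waves of \cite{A1}. These waves do not rule out global existence.

2. We do not know whether cavitation occurs for \eqref{B} on $\R$ when $H_\epsilon\ge\epsilon^{-3/2}$. It does occur for \eqref{EK} with $K$ proportional to $1/\rho$ \cite{A2}. Theorem \ref{B1} reduces the large data problem to this single question.

3. The uniform bounds of Theorem \ref{B1}(iii) concern only the norm $\|\cdot\|_{1,\epsilon}$. The higher norms are finite for all time, but we have not tracked their dependence on $\epsilon$. Well-posedness in the energy space $H^1\times L^2$ is not addressed.

\end{document}
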